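\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathscr I}
\newcommand{\J}{\mathscr J}
\newcommand{\K}{\mathscr K}
\newcommand{\OO}{\mathscr O}
\newcommand{\hO}{\widehat{\mathscr O}}
\newcommand{\hr}[1]{\mathscr H(#1)}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ql}[2]{\mathsf Q(#1/#2)}
\newcommand{\qn}[2]{\mathsf Q(#1/#2)_{\geq n}}
\newcommand{\Ab}{\mathsf A}
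\newcommand{\ps}[1]{[\![#1]\!]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Flattening Berkovich spaces without cutting them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22}
\keywords{Berkovich spaces, flattening by blowing up}

\begin{document}

\begin{abstract}
We give a short proof of Ducros's flattening theorem for coherent sheaves on
Berkovich spaces, in full generality and with the same bound on the number of
blow-ups. The centres are obtained by differentiating ideals of minors along
the fibres and descending the result to the base. This requires neither a
reduced fibre theorem nor a theory of embedded components, and the theorem
then follows by a single induction on the relative dimension of the support.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This article gives a new proof of the main theorem of \cite{Duc21}, in which
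Ducros flattens a coherent sheaf on a compact Berkovich space by blow-ups and
quasi-\'etale base changes. The statement is unchanged. In particular, the
ground field may be trivially valued, and the spaces need not be good, strict
or reduced.

\subsection*{The theorem of Raynaud and Gruson}
Consider a coherent sheaf on a scheme of finite type over a noetherian scheme
$X$, and assume that it is flat above an open subset $U$ of $X$. By
\cite[Thm.~5.2.2]{RG71}, its strict transform under a suitable blow-up of $X$,
centred outside $U$, is flat. A single blow-up does not suffice in analytic
geometry, because a closed subspace of an analytic domain need not extend to
the ambient space. One has to alternate blow-ups with localisations.

\subsection*{The main theorem}
Let $f\colon Y\to X$ be a morphism of compact analytic spaces. Let $\F$ be a
coherent sheaf on $Y$ whose support has relative dimension at most $d$, and let
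$\mathsf Q\subset Y$ be its non-flat locus. Ducros's theorem provides finitely
many morphisms $Z_i\to X$, together with compact analytic domains
$Y_i\subset Y\times_XZ_i$ on which the strict transform of $\F$ is flat over
$Z_i$. Each $Z_i$ is built in $d+1$ steps, a step being a quasi-\'etale base
change followed by a blow-up. The theorem also locates the exceptional divisors
and says which points of $Y$ are reached by the $Y_i$; these include all points
outside $f^{-1}(f(\mathsf Q))$. The complete statement, which also covers
flatness in dimensions $\geq n$ and keeps track of the radii used, is Theorem
\ref{main} below.

\subsection*{About the methods}
The main difficulty is to produce the centres. One is given a quasi-smooth
morphism $T\to X$ and an ideal $\I$ on $T$, and one needs its \emph{ideal of
coefficients}, which has to live on the base. In \cite{Duc21} this ideal is
constructed when the fibres are geometrically connected, by means of tubular
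neighbourhoods of sections, flat descent and a theory of embedded components.
To reach that situation, $T$ is \emph{cut}, after a quasi-\'etale base change,
into domains all of whose fibres are geometrically connected. The existence of
such cuttings rests on the substitute for the reduced fibre theorem proved in
\cite{Duc19}.

Our main observation is that connectedness is needed in one fibre only. The
relative Taylor coefficients of the sections of $\I$ generate a coherent ideal
$\K$ on $T$. This ideal descends to the base as soon as its two inverse images
on $T\times_XT$ agree, and agreement of two coherent ideals is an \emph{open}
condition. They do agree above any geometrically connected component of a
fibre. By compactness they then agree on $V\times_XV$, for a neighbourhood $V$
of any given point of that component, whether or not the other fibres of $V$
are connected. Making the components of one fibre geometrically connected only
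takes a finite separable field extension. This proves Theorem \ref{coeff}.

Three further changes shorten the rest of the proof.
\begin{itemize}[label=$\diamond$]
\item Local questions are settled at rational points after extending the ground
field, where they become questions about a power series ring. This replaces the
use of embedded components and meromorphic functions.
\item The minors of all sizes are handled by one explicit centre
(\ref{centre}). We do not have to make the generic rank constant first, or to
show that a composite of blow-ups is a blow-up.
\item We argue by induction on the dimension of the support. The projection
given by Zariski's main theorem is extended from the support to the ambient
space (Lemma \ref{proj}), so that analytic domains can simply be pulled back.
No d\'evissage with several stages has to be carried through the argument.
\end{itemize}

We use no result of \cite{Duc21} or \cite{Duc19}. The analytic results that we
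quote are stated in Section \ref{s-rem}. They belong to the foundations on
which \cite{Duc21} also rests, notably the theory of flatness of \cite{Duc18}
(parts of which are proved there by d\'evissage).

\subsection*{Links with earlier work}
The statement is due to Ducros, and his proof is the closest earlier work. We
keep from it, and from \cite{RG71}, the general plan: project the support onto
a quasi-smooth space, blow up coefficients of Fitting ideals, and divide by a
free submodule. The algebraic lemmas of Section \ref{s-alg} are variants of
\cite[5.4.3 and 5.5.3]{RG71} and \cite[Lemma~1]{Lip69}, and the use of an
annihilator in our centre is modelled on \cite[5.1.5]{RG71}. Lemma
\ref{descent} is an easy case of flat descent, which is due to Bosch and
G\"ortz \cite{BG98} for strict spaces and to Ducros \cite[\S 3]{Duc21} in
general; we prove the case we need, and the end of that proof follows Ducros's.
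Saturating an ideal by differential operators is a standard device in
resolution of singularities. For the relative version, and its comparison with
ideals coming from the base in characteristic zero, see \cite[\S 3]{ATW20}.

Refinements and applications of the theorem are given in \cite{Duc23}. For
boundaryless morphisms, Ferreira--Filoramo \cite{FF26} obtains a local version
in which the quasi-\'etale maps are replaced by inclusions of domains. Other
proofs of flattening are given in \cite{Gui18} for schemes and in
\cite{McQ24,Ryd25} for proper morphisms; we do not use them.

\section{Reminders, conventions, notation}\label{s-rem}

\subsection{The general setting}
Throughout, $k$ is a complete non-archimedean field, possibly trivially valued,
and $\Gamma$ is a subgroup of $\mathbf R_{>0}$ such that
$\Gamma':=(|k^\times|\cdot\Gamma)^{\mathbf Q}$ is not trivial. Analytic spaces
are those of \cite{Ber93}, compact spaces are Hausdorff, and coherent sheaves
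are taken for the G-topology. The pull-back of a coherent sheaf $\F$ to a space
$Y$ is written $\F_Y$. We often use the fact that a point of $Y$ and a point of
$Z$ with the same image in $X$ come from a point of $Y\times_XZ$.

\subsection{$\Gamma$-strict spaces}\label{strict}
We refer to \cite[Ch.~3]{Duc18}. An affinoid space is $\Gamma$-strict if it has
a closed immersion into a closed polydisc with radii in $\Gamma'$. The spectral
radius of every function then lies in $\Gamma'\cup\{0\}$, and every point has a
basis of $\Gamma$-strict affinoid neighbourhoods. A compact $\Gamma$-strict
space is a finite union of $\Gamma$-strict affinoid domains. Fibre products of
compact $\Gamma$-strict spaces, and spaces finite or projective over such a
space, are compact and $\Gamma$-strict.

\subsection{Dimension}\label{dimension}
We refer to \cite[\S\S 1.4--1.5]{Duc18}. One has $\dim X=\sup_{x\in X}d_k(x)$,
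where $d_k(x)$ is the residual transcendence degree of $\hr x$ over $k$ plus
the rational rank of $|\hr x^\times|/|k^\times|$. The empty space has dimension
$-\infty$. The local dimension $\dim_xX$ does not change under ground field
extension or restriction to an analytic domain. A connected regular space is
irreducible, and its proper Zariski closed subsets have smaller dimension. The
relative dimension of a morphism is upper semi-continuous on the source, for
the Zariski topology \cite[Thm.~4.9]{Duc07}.

\subsection{Points with values in a field}
Let $L$ be a complete extension of $k$. An \emph{$L$-point} $y$ of $Y$ is an
$L$-rational point of $Y_L$. It has an underlying point in $Y$, and every point
of $Y$ arises in this way for some $L$. A property is said to hold at $y$ if it
holds at the underlying point. The phrase ``every $L$-point'' refers to all
$L$. We write $\hO_y$ for the completed local ring of $Y_L$ at $y$, and
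$\widehat\F_y$ for the completed stalk of a coherent sheaf $\F$. They can be
computed in $V_L$, for any affinoid domain $V$ of $Y$ containing $y$.

\subsubsection{}\label{stalks}
The ring $\hO_y$ is noetherian, of dimension $\dim_yY$, and flat over $\OO(V)$
\cite[\S 2.1]{Ber93}. So one can read on completed stalks whether, at $y$, a
coherent sheaf is free, a morphism of coherent sheaves is bijective, or two
coherent ideals are equal.

\subsubsection{}\label{flatcrit}
Let $Y\to X$ be a morphism and let $x$ be the image of the $L$-point $y$. Then
$\F$ is $X$-flat at $y$ if and only if $\widehat\F_y$ is flat over $\hO_x$.
Indeed, flatness is insensitive to ground field extension
\cite[\S 4.5]{Duc18}, at a rational point it means flatness of the stalk
\cite[Thm.~8.3.4]{Duc18}, and this can be tested after completion
\cite[Thm.~22.4]{Mat86}. A flat morphism of affinoid spaces induces a flat map
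of algebras \cite[Lemma~4.2.1]{Duc18}.

\subsubsection{}\label{series}
A morphism $T\to X$ is quasi-smooth if it is flat with geometrically regular
fibres \cite[Thm.~5.3.4]{Duc18}, and quasi-\'etale if moreover it has relative
dimension $0$. Let $t$ be an $L$-point of $T$ with image $x$, and let $d$ be
the relative dimension at $t$. The map $\hO_x\to\hO_t$ is flat, with regular
closed fibre and trivial residue extension. Hence
\[
\hO_t=\hO_x\ps\tau,\qquad \tau=(\tau_1,\dots,\tau_d).
\]
If $x'$ is an $L$-point above $x$ of an $X$-space $X'$, the completed local
ring of $T\times_XX'$ at $(t,x')$ is $\hO_{x'}\ps\tau$.

\subsubsection{}\label{generic}
Let $T\to X$ be quasi-smooth of pure relative dimension $d$. We say that a
property holds \emph{generically on the fibres} if it holds outside a Zariski
closed subset of relative dimension $<d$. Let $\fp$ be the kernel of the map
from $\hO_t$ to the completed local ring $L\ps\tau$ of the fibre. The zero
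locus of a coherent ideal $\I$ has relative dimension $<d$ at $t$ if and only
if $\widehat\I_t\not\subset\fp$. By \ref{stalks}, a coherent sheaf $\G$ is
therefore free generically on the fibres if and only if $(\widehat\G_t)_\fp$ is
free for every $L$-point $t$. The same holds for the bijectivity of a morphism
of coherent sheaves.

\subsection{The non-flat locus}
Let $f\colon Y\to X$ be a morphism and $\F$ a coherent sheaf on $Y$. The set
$\ql\F X$ of points where $\F$ is not $X$-flat is Zariski closed
\cite[Thm.~10.3.2]{Duc18}. So is the subset $\qn\F X$ of points where $\ql\F X$
has relative dimension $\geq n$. The sheaf $\F$ is \emph{$X$-flat in dimensions
$\geq n$} if $\qn\F X$ is empty. Note that $f(\qn\F X)$ is the set of points
$x$ with $\dim\ql\F X_x\geq n$.

\subsubsection{}\label{Qbase}
Let $Y'$ be an analytic domain of $Y\times_XX'$. Flatness is stable under base
change, so $\ql{\F_{Y'}}{X'}$ is contained in the inverse image of $\ql\F X$.
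Equality holds if $X'\to X$ is quasi-\'etale, by \ref{flatcrit} and
\ref{series}. By \ref{dimension}, both statements also hold for
$\mathsf Q_{\geq n}$.

\subsubsection{}\label{Qfinite}
If $\pi\colon Y\to T$ is a finite $X$-morphism, then
$\ql{\pi_*\F}X=\pi(\ql\F X)$ \cite[Lemma~4.1.15]{Duc18}. Hence $\qn\F X$ and
$\qn{\pi_*\F}X$ have the same image in $X$.

\subsection{The structure of morphisms}

\subsubsection{\'Etale morphisms}\label{etale}
Finite \'etale covers of a germ $(X,x)$ correspond to finite \'etale
$\hr x$-algebras \cite[Thm.~3.4.1]{Ber93}. An \'etale morphism is open, and
induces finite \'etale morphisms on germs. In particular it is a local
isomorphism at every point where the extension of completed residue fields is
trivial.

\subsubsection{Quasi-\'etale morphisms}\label{qetale}
Let $W\to X$ be a quasi-\'etale morphism of affinoid spaces and let $x\in X$.
Each point of the finite set $W_x$ has a neighbourhood which is a finite union
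of affinoid domains of \'etale $X$-spaces (\cite[\S 3]{Ber94},
\cite[Lemma~5.4.11]{Duc18}). By \ref{etale} and the compactness of $W$, the
point $x$ thus has an affinoid neighbourhood $X_0$ such that $W\times_XX_0$ is
a finite union of affinoid domains of finite \'etale $X_0$-spaces.

\subsubsection{Connected components}\label{geomconn}
If $\Omega$ is an affinoid space over a complete field $F$, there is a finite
separable extension $F'$ of $F$ such that the connected components of
$\Omega_{F'}$ are geometrically connected, that is, remain connected over every
complete extension of $F'$ \cite[\S 7]{Duc09}.

\subsubsection{Images and multisections}\label{images}
Let $p\colon T\to X$ be a quasi-smooth morphism of $\Gamma$-strict affinoid
spaces. Then $p(T)$ is a compact $\Gamma$-strict analytic domain of $X$
\cite[Thm.~9.2.1]{Duc18}. If $k$ is non-trivially valued and $T$ and $X$ are
strictly affinoid, there is a quasi-\'etale morphism $W\to X$, with affinoid
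source and image $p(T)$, which factors through $p$ \cite[Thm.~9.1.3]{Duc18}.

\subsubsection{Zariski's main theorem}\label{zmt}
Let $\Sigma\to X$ be a morphism of affinoid spaces, of relative dimension $e$
at a point $y$. Then some affinoid neighbourhood of $y$ has a finite
$X$-morphism to an affinoid domain of a smooth $X$-space of pure relative
dimension $e$ \cite[Cor.~4.7]{Duc07}. Such a smooth space is, by definition,
locally \'etale over $\mathbf A^e_X$.

\subsubsection{Interior points}\label{interior}
Let $U'$ be an affinoid domain of an affinoid space $U$. If $U'$ contains a
closed analytic subspace $\Sigma$ of $U$, it is a neighbourhood of $\Sigma$.
Indeed, $\Sigma\to U$ is finite and so has no boundary; hence $\Sigma$ lies in
$\mathrm{Int}(U'/U)$, which is the topological interior of $U'$
\cite[Prop.~2.5.8 and Cor.~2.5.13]{Ber90}.

\section{Modules over a power series ring}\label{s-alg}

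\subsection{Notation}\label{alg-not}
In this section $(R,\fm)$ is a noetherian local ring,
$\Lambda=R\ps{\tau_1,\dots,\tau_d}$, and $\fp$ is the prime ideal
$\fm\Lambda$. For an ideal $I$ of $\Lambda$, let $\fc(I)\subset R$ be the ideal
generated by the coefficients of the elements of $I$. Since
$\fa\Lambda=\fa\ps\tau$ for every ideal $\fa$ of $R$, it is the smallest $\fa$
such that $I\subset\fa\Lambda$, and it can be computed from any set of
generators of $I$. For an $R$-module $M$ and $s\in R$, we write $M\oslash s$
for the quotient of $M$ by the submodule of elements killed by a power of $s$.

\subsection{}\label{inj}
For every $R$-module $N$, the map
$\Lambda\otimes_RN\to\Lambda_\fp\otimes_RN$ is injective. Indeed, an element
$b\notin\fp$ is not a zero divisor of $\Lambda/\fm\Lambda$. By
\cite[Thm.~22.5]{Mat86} it is not a zero divisor of $\Lambda$, and
$\Lambda/b\Lambda$ is $R$-flat. So $b$ acts injectively on $\Lambda\otimes_RN$.

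\begin{lemm}\label{minors}
Let $M$ be the cokernel of a matrix $\Lambda^p\to\Lambda^q$. Let $I_j$ be the
ideal generated by its minors of size $j$, and put $\fc_j=\fc(I_j)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $M$ is $R$-flat, each $\fc_j$ is $0$ or $R$.
\item Let $s\in R$ be a non-zero-divisor. If each $\fc_j$ is zero or generated
by a divisor of $s$, then $(M\oslash s)_\fp$ is free over $\Lambda_\fp$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The ring $\Lambda_\fp/\fm\Lambda_\fp$ is a field. Lift a basis of
$M_\fp/\fm M_\fp$ to a surjection $\Lambda_\fp^r\to M_\fp$. By flatness its
kernel $N$ satisfies $N=\fm N$, so it is zero. Thus $M_\fp$ is free, and each
$I_j\Lambda_\fp$ is $0$ or $\Lambda_\fp$. In the first case $I_j=0$ by
\ref{inj}. In the second $I_j\not\subset\fm\Lambda$, that is, $\fc_j=R$.

(2) Let $j\geq0$ be the largest integer with $\fc_j\neq0$ (we put
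$I_0=\Lambda$), and write $\fc_j=aR$ with $a$ dividing $s$. The minors of size
$j+1$ vanish, and those of size $j$ are divisible by $a$. Since
$\fc_j\not\subset a\fm$, one of the latter has the form $\delta=ab$ with
$b\notin\fp$. We may assume that it is the upper left minor. Let
$e_1,\dots,e_q$ be the given generators of $M$. Cramer's rule, applied to the
first $j$ columns, gives relations
\[
\delta e_i=\sum_{l>j}\delta_{il}e_l\qquad(1\leq i\leq j)
\]
with $\delta_{il}\in I_j$. In $(M\oslash s)_\fp$ these relations can be divided
by $a$, so this module is generated by $e_{j+1},\dots,e_q$. These elements form
a basis of $M_\fp[1/s]$, because $\delta$ is invertible in $\Lambda_\fp[1/s]$
and the larger minors vanish. As $s$ is not a zero divisor of $\Lambda_\fp$,
they form a basis of $(M\oslash s)_\fp$.
\end{proof}

\begin{lemm}\label{peel}
Let $u\colon\Lambda^r\to M$ be a $\Lambda$-linear map such that $u_\fp$ is
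bijective, and let $P$ be its cokernel. Let $s\in R$ be a non-zero-divisor, for
instance $s=1$. Then $M\oslash s$ is $R$-flat if and only if $P\oslash s$ is.
\end{lemm}

\begin{proof}
By \ref{inj}, $u\otimes_RN$ is injective for every $R$-module $N$. As
$\Lambda^r$ is $R$-flat, it follows that
$\mathrm{Tor}_1^R(M,N)\simeq\mathrm{Tor}_1^R(P,N)$. This settles the case
$s=1$.

In general, suppose that $s^em=u(b)$ with $m\in M$. Since $u\otimes_RR/s^eR$ is
injective, we can write $b=s^eb'$, and $m-u(b')$ is killed by $s^e$. So the
$s$-power torsion of $M$ maps onto that of $P$, and $P\oslash s$ is the
cokernel of $\Lambda^r\to M\oslash s$. This map is still bijective at $\fp$,
since the free module $M_\fp$ has no $s$-torsion. Now apply the case $s=1$ to
it.
\end{proof}

\section{The ideal of coefficients}\label{s-coeff}

\begin{defi}\label{defcoeff}
Let $T\to X$ be a quasi-smooth morphism and $\I$ a coherent ideal on $T$. For
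an $L$-point $t$ of $T$ with image $x$, put
$\fc_t(\I)=\fc(\widehat\I_t)\subset\hO_x$ (see \ref{series} and
\ref{alg-not}). A coherent ideal $\J$ on $X$ is an \emph{ideal of coefficients}
of $\I$ if $\widehat\J_x=\fc_t(\I)$ for every $L$-point $t$.
\end{defi}

By \ref{series}, this property is preserved by any base change $X'\to X$. We
shall prove that such an ideal exists locally. We first construct on $T$ what
ought to be its inverse image.

\begin{lemm}\label{taylor}
Let $T\to X$ be a quasi-smooth morphism of affinoid spaces and $\I$ a coherent
ideal on $T$. There is a coherent ideal $\K$ on $T$ such that
$\widehat\K_t=\fc_t(\I)\hO_t$ for every $L$-point $t$.
\end{lemm}

\begin{proof}
Put $A=\OO(X)$, $B=\OO(T)$ and $I=\I(T)$. Let $\Delta$ be the kernel of
$B\widehat\otimes_AB\to B$, and let $P_m=(B\widehat\otimes_AB)/\Delta^m$. This
is a finite $B$-module through the first factor. Let $\K$ be generated by the
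elements
\[
\lambda(1\otimes g),\qquad g\in I,\quad m\geq1,\quad
\lambda\in\mathrm{Hom}_B(P_m,B).
\]

Let $t$ be an $L$-point. Write $\hO_t=R\ps\tau$ as in \ref{series}, and put
$\fc=\fc_t(\I)$. The ring $P_m\otimes_B\hO_t$ is the completed local ring at
$(t,t)$ of the subspace of $T\times_XT$ defined by $\Delta^m$, that is,
$R\ps{\tau,\tau'}/(\tau'-\tau)^m$. It is free over $R\ps\tau$ on the monomials
$(\tau'-\tau)^\alpha$ with $|\alpha|<m$, and the image of $1\otimes g$ is the
truncation of the Taylor expansion
\[
g(\tau')=\sum_\alpha g_\alpha(\tau)(\tau'-\tau)^\alpha .
\]
The formation of $\mathrm{Hom}_B(P_m,B)$ commutes with the flat extension
$B\to\hO_t$. Hence $\widehat\K_t$ is generated by the series $g_\alpha$, for
all $g\in I$ and all $\alpha$. These series lie in $\fc\ps\tau$. Their constant
terms are the coefficients of the elements of $I$, so they generate
$\fc=\fc\ps\tau/(\tau)\fc\ps\tau$. By Nakayama's lemma,
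$\widehat\K_t=\fc\ps\tau$.
\end{proof}

\begin{lemm}\label{constant}
In the situation of Lemma \ref{taylor}, let $x$ be an $L$-point of $X$ and let
$\Omega$ be a connected component of the fibre of $T_L$ at $x$. The ideal
$\fc_t(\I)$ is the same for all $L$-rational points $t$ of $\Omega$.
\end{lemm}

\begin{proof}
We may assume that $L=k$. Put $R=\hO_x$. By Krull's intersection theorem, it
suffices to show that for each ideal $\fa$ of finite colength in $R$, the
condition $\fc_t(\I)\subset\fa$ does not depend on $t$.

Let $C$ be the direct factor of $\OO(T)\otimes_{\OO(X)}R/\fa$ corresponding to
$\Omega$. It is flat over $R/\fa$, so it has a finite filtration by ideals
whose successive quotients are isomorphic to $\OO(\Omega)$. This ring is a
domain, because $\Omega$ is connected and regular. An element of $C$ which does
not vanish at $t$ is therefore not a zero divisor. So $C$ embeds in its local
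ring at $t$, and hence in the completion $\hO_t/\fa\hO_t$. Thus
$\fc_t(\I)\subset\fa$ if and only if the image of $\I(T)$ in $C$ is zero.
\end{proof}

\begin{lemm}[Descent of ideals]\label{descent}
Let $V\to X$ be a surjective quasi-smooth morphism of affinoid spaces. Let $\K$
be a coherent ideal on $V$ whose two inverse images on $V\times_XV$ are equal.
Then $\K=\J\OO_V$ for some coherent ideal $\J$ on $X$.
\end{lemm}

\begin{proof}
We first reduce to the strict case. Put $A=\OO(X)$, $B=\OO(V)$, $K=\K(V)$, and
let $J$ be the inverse image of $K$ in $A$. Choose a polyradius $r$ such that
$k_r=k\{r^{-1}\sigma,r\sigma^{-1}\}$ is a non-trivially valued field over which
$X$ and $V$ become strictly affinoid \cite[\S 2.1]{Ber90}. The elements of
$A_r=A\widehat\otimes_kk_r$ and of $B_r$ are convergent Laurent series in
$\sigma$. Suppose that $KB_r=\fa B_r$ for an ideal $\fa$ of $A_r$. The elements
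of $KB_r$ have their coefficients in $K$, so those of $\fa$ have theirs in $J$.
Write $g\in K$ as a finite sum $\sum a_\nu b_\nu$ with $a_\nu\in\fa$ and
$b_\nu\in B_r$, and take constant terms. As the ideal $JB$ is closed, we get
$g\in JB$. Thus $K=JB$. We may therefore assume that $k$ is non-trivially
valued and that $X$ and $V$ are strictly affinoid.

Call an $X$-space $X'$ \emph{adapted} if the inverse image of $\K$ on
$V\times_XX'$ comes from a coherent ideal on $X'$. By \ref{stalks} and
\ref{series}, equality of coherent ideals can be checked after a surjective
quasi-smooth morphism; in particular the ideal on $X'$ is unique. We deduce
three facts.
\begin{enumerate}[(i)]
\item A space which is G-covered by adapted domains is adapted, since the
ideals glue.
\item Let $X''\to X'$ be a finite \'etale surjection of affinoid $X$-spaces. If
$X''$ is adapted, so is $X'$. Indeed, the two inverse images on
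$X''\times_{X'}X''$ of the ideal on $X''$ agree by uniqueness, and ordinary
faithfully flat descent applies.
\item If there is an $X$-morphism $\varphi\colon X'\to V$, then $X'$ is
adapted. To see this, pull the hypothesis back along
$\mathrm{id}\times\varphi\colon V\times_XX'\to V\times_XV$.
\end{enumerate}
By \ref{images} there is a quasi-\'etale surjection $W\to X$, with affinoid
source, which factors through $V$. By (i) and \ref{qetale} we may assume that
$W$ is a finite union of affinoid domains of finite \'etale $X$-spaces. Choose
a finite \'etale surjection $X'\to X$ which splits all of these. Then
$W\times_XX'$ is a finite union of affinoid domains, each of which maps
isomorphically onto an affinoid domain of $X'$. These domains cover $X'$, and
they are adapted by (iii). So $X'$ is adapted by (i), and $X$ is adapted by
(ii).
\end{proof}

\begin{theo}\label{coeff}
Let $T\to X$ be a quasi-smooth morphism of $\Gamma$-strict affinoid spaces, and
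let $\I_1,\dots,\I_q$ be coherent ideals on $T$. There are finitely many
quasi-\'etale morphisms $X_\alpha\to X$ with $\Gamma$-strict affinoid sources,
and $\Gamma$-strict affinoid domains $T_\alpha\subset T\times_XX_\alpha$, such
that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the images of the $T_\alpha$ cover $T$;
\item each $T_\alpha\to X_\alpha$ is surjective;
\item each $\I_j\OO_{T_\alpha}$ has an ideal of coefficients on $X_\alpha$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $t$ be a point of $T$ and $x$ its image. Since $T$ is compact, it is enough
to cover a neighbourhood of $t$. By \ref{geomconn} and \ref{etale}, there are a
finite \'etale cover $X'$ of a $\Gamma$-strict affinoid neighbourhood of $x$,
and a point $x'\in X'$ above $x$, such that the fibre of $T':=T\times_XX'$ at
$x'$ has geometrically connected components. Choose a point $t'$ of this fibre
above $t$, and let $\Omega$ be its connected component in the fibre.

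Let $\K_j$ be the ideal attached to $\I_j\OO_{T'}$ by Lemma \ref{taylor}. Let
$N\subset T'\times_{X'}T'$ be the set of points at which the two inverse images
of some $\K_j$ differ. It is Zariski closed, hence compact.

We claim that a point $w$ whose two projections equal $t'$ does not lie in $N$.
With $L=\hr w$, it defines a pair $(t_1,t_2)$ of $L$-points of $T'$ above the
same $L$-point of $X'$. Both $t_1$ and $t_2$ lie in
$\Omega\widehat\otimes_{\hr{x'}}L$, which is connected. By Lemma
\ref{constant}, $\fc_{t_1}(\I_j\OO_{T'})=\fc_{t_2}(\I_j\OO_{T'})$. By Lemma
\ref{taylor}, this common ideal generates the completed stalk at $(t_1,t_2)$ of
both inverse images of $\K_j$. This proves the claim.

The image of $N$ in the topological product $|T'|\times|T'|$ is thus a compact
set which does not contain $(t',t')$. Choose a $\Gamma$-strict affinoid
neighbourhood $V$ of $t'$ such that $|V|\times|V|$ avoids it. Then the two
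inverse images of each $\K_j$ agree on $V\times_{X'}V$. The image of $V$ in $T$
is a neighbourhood of $t$, by \ref{etale}.

By \ref{images}, the image of $V$ in $X'$ is a finite union of $\Gamma$-strict
affinoid domains $X_\alpha$. The spaces $T_\alpha=V\times_{X'}X_\alpha$ cover
$V$ and satisfy (2). By Lemma \ref{descent}, $\K_j|_{T_\alpha}$ comes from a
coherent ideal $\J$ on $X_\alpha$. For every $L$-point $v$ of $T_\alpha$, with
image $\xi$ in $X_\alpha$, the ideals $\widehat\J_\xi$ and
$\fc_v(\I_j\OO_{T_\alpha})$ generate the same ideal of $\hO_\xi\ps\tau$. So
they are equal, which is (3).
\end{proof}

\section{Projecting the support}

\begin{lemm}\label{proj}
Let $Y\to X$ be a morphism of $\Gamma$-strict affinoid spaces, let $d\geq0$,
and let $\Sigma$ be a closed analytic subspace of $Y$ of relative dimension
$\leq d$. Every point $y$ of $Y$ has a $\Gamma$-strict affinoid neighbourhood
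$U$ with an $X$-morphism $\pi\colon U\to T$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $T$ is $\Gamma$-strict, affinoid, and quasi-smooth of pure relative
dimension $d$ over $X$;
\item the restriction of $\pi$ to $\Sigma\cap U$ is finite.
\end{enumerate}
\end{lemm}

\begin{proof}
It suffices to find $T$ of pure relative dimension $e\leq d$, since we can then
compose $\pi$ with the zero section of a closed unit polydisc over $T$. If
$y\notin\Sigma$, take $U$ disjoint from $\Sigma$ and $T=X$.

Assume that $y\in\Sigma$. By \ref{zmt} there is a finite $X$-morphism
$\varpi\colon V\to T$, where $V$ is an affinoid neighbourhood of $y$ in
$\Sigma$ and $T$ is an affinoid domain of a smooth $X$-space $T^\dagger$ of
pure relative dimension $e\leq d$. Put $t=\varpi(y)$. Shrink $T$ and
$T^\dagger$ around $t$, shrink $V$ accordingly, and keep only the connected
component of $y$ in $V$. In this way we may assume that
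$\varpi^{-1}(t)=\{y\}$, and that $T^\dagger$ is separated and \'etale over
$\mathbf A^e_X$.

\emph{Extending $\varpi$.} Lift the $e$ coordinates of $V\to\mathbf A^e_X$ to a
$\Gamma$-strict affinoid neighbourhood $U$ of $y$ in $Y$ with
$\Sigma\cap U\subset V$. The \'etale morphism
$U\times_{\mathbf A^e_X}T^\dagger\to U$ has a section over $\Sigma\cap U$,
given by $\varpi$. By \ref{etale} it is a local isomorphism at the image of $y$
under this section. After shrinking $U$, we obtain an $X$-morphism
$\pi\colon U\to T^\dagger$ which agrees with $\varpi$ on $\Sigma\cap U$. The
affinoid domain $\pi^{-1}(T)$ contains $\Sigma\cap U$, so it is a neighbourhood
of $y$ by \ref{interior}. Shrinking $U$ again, we may assume that
$\pi(U)\subset T$.

\emph{Making $T$ $\Gamma$-strict.} Let $(b_i)$ be a closed immersion of $T$
into a closed polydisc over $k$ of polyradius $(r_i)$. The spectral radius
$\rho_i$ of $\pi^*b_i$ is at most $r_i$ and lies in $\Gamma'\cup\{0\}$. Choose
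$s_i\in\Gamma'$ with $\rho_i\leq s_i\leq r_i$. The inequalities $|b_i|\leq s_i$
define a $\Gamma$-strict affinoid domain of $T$ which contains $\pi(U)$.
Replace $T$ by this domain and $V$ by its inverse image, which still contains
$\Sigma\cap U$.

\emph{Finiteness.} As $V$ is compact and $\varpi^{-1}(t)=\{y\}$, there is a
$\Gamma$-strict affinoid neighbourhood $T'$ of $t$ in $T$ with
$\varpi^{-1}(T')\subset U$. Then $\Sigma\cap\pi^{-1}(T')=\varpi^{-1}(T')$ is
finite over $T'$. So $\pi^{-1}(T')\to T'$ has the required properties.
\end{proof}

\section{Blow-ups and towers}

\subsection{}
Cartier divisors are always effective. The blow-up $Z\to X$ along a closed
analytic subspace $C$ is obtained, over each affinoid domain, by analytifying
the algebraic blow-up. It is projective, it is an isomorphism above
$X\setminus C$, and its exceptional divisor $Z\times_XC$ is a Cartier divisor.

\begin{defi}\label{tower}
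Let $X$ be a compact $\Gamma$-strict space and $D$ a Cartier divisor on $X$. A
\emph{step} $(Z,S)\to(X,D)$ is given by a quasi-\'etale morphism $X'\to X$ with
compact $\Gamma$-strict source, and a closed analytic subspace $C$ of $X'$
containing the subspace $D\times_XX'$; the space $Z$ is the blow-up of $X'$
along $C$, and $S$ is its exceptional divisor. A \emph{tower of height $h$} is
a composite of $h$ steps.
\end{defi}

If $(Z,S)\to(X,D)$ is a tower of height $h$, then $S$ contains the inverse
image of $D$, and $Z\setminus S\to X$ is quasi-\'etale. In the notation of
\cite{Duc21}, the diagram $S\hookrightarrow Z\to X$ belongs to
$\mathfrak D^{\leq h}_{k,\Gamma}$.

\subsection{Strict transforms}\label{oslash}
Let $Y\to Z$ be a morphism, $S$ a Cartier divisor on $Z$, and $\F$ a coherent
sheaf on $Y$. We write $\F\oslash S$ for the quotient of $\F$ by its sections
supported set-theoretically above $S$. On an affinoid domain $V$ of $Y$ lying
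above a domain where $S$ has an equation $s$, it is given by the module
$\F(V)\oslash s$. The formation of $s$-power torsion commutes with flat ring
extensions. So $\F\oslash S$ is coherent, and its completed stalks are the
modules $\widehat\F_y\oslash s$.

If $(Z',S')\to(Z,S)$ is a tower and $Y'$ is an analytic domain of
$Y\times_ZZ'$, then
\[
(\F\oslash S)_{Y'}\oslash S'=\F_{Y'}\oslash S',
\]
because the kernel of the surjection $\F_{Y'}\to(\F\oslash S)_{Y'}$ is
supported above $S'$.

\subsection{Notation}
Let $\Ab(X)$ be the set of points $x\in X$ with $d_k(x)=\dim_xX$. If $X$ is
compact, this set is dense: in a non-empty open subset, any point at which
$d_k$ is maximal belongs to it. For a closed subset $E$ of $X$, we write
$E^\sharp$ for the closure of $E\cap\Ab(X)$. It is contained in $E$.

\begin{lemm}\label{sharp}
Let $g\colon Z\to X$ be a morphism of compact spaces and $E$ a closed subset of
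$X$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $g$ is quasi-\'etale or a blow-up, it maps $(g^{-1}(E))^\sharp$ into
$E^\sharp$.
\item If $g$ is a blow-up with centre contained in $E$, its image contains
$X\setminus E^\sharp$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1) it suffices to see that $g(\Ab(Z))\subset\Ab(X)$. A quasi-\'etale
morphism preserves $d_k$, since its residue extensions are finite, and it
preserves local dimensions, by \ref{stalks} and \ref{series}. A blow-up is an
open immersion outside its exceptional divisor. This divisor has smaller local
dimension than $Z$ at each of its points, so it does not meet $\Ab(Z)$.

For (2), the image of $g$ is closed and contains $X\setminus E$. In particular
it contains $\Ab(X)\setminus E^\sharp$, which is dense in the open set
$X\setminus E^\sharp$.
\end{proof}

\section{Flattening a coherent sheaf}

\begin{theo}[{\cite[Thm.~6.6]{Duc21}}]\label{main}
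Let $f\colon Y\to X$ be a morphism of compact $\Gamma$-strict $k$-analytic
spaces. Let $n$ and $d$ be integers with $0\leq n\leq d+1$, and let $\F$ be a
coherent sheaf on $Y$ whose support has relative dimension $\leq d$ over $X$.
Put $\mathsf Q=\qn\F X$. There are finitely many towers
$(Z_i,S_i)\to(X,\emptyset)$ of height $d+1-n$, and compact $\Gamma$-strict
analytic domains $Y_i\subset Y\times_XZ_i$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item each $\F_{Y_i}\oslash S_i$ is $Z_i$-flat in dimensions $\geq n$;
\item each $Y_i\setminus(Y_i\times_{Z_i}S_i)$ maps into $Y\setminus\mathsf Q$;
\item each $Y_i\times_{Z_i}S_i$ maps into $f^{-1}(f(\mathsf Q))$;
\item the images of the $Y_i$ cover $Y\setminus f^{-1}(f(\mathsf Q))$;
\item the images of the $Y_i\times_{Z_i}S_i$ cover the set of points of
$\mathsf Q$ whose image in $X$ is not in the closure of
$f(\mathsf Q)\cap\Ab(X)$.
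\end{enumerate}
\end{theo}

\subsection{Comments}
For $n=0$, assertion (1) says that the strict transforms are flat. A tower can
always be lengthened by blowing up its divisor, so it makes no difference
whether the height is required to be exactly or at most $d+1-n$. For the same
reason, negative values of $n$ would add nothing to the case $n=0$.

We shall prove a variant which is better suited to induction. It allows an
initial divisor, and it merges (4) and (5) into one assertion.

\begin{defi}
Fix $n\geq0$. A \emph{datum} $(f\colon Y\to X,\F,D,E)$ consists of a morphism
$f$ of compact $\Gamma$-strict spaces, a coherent sheaf $\F$ on $Y$, a Cartier
divisor $D$ on $X$, and a closed subset $E$ of $X$ which contains $D$ and
$f(\qn\F X)$. A \emph{solution of height $h$} is a finite family of towers
$(Z_i,S_i)\to(X,D)$ of height $h$, together with compact $\Gamma$-strict
analytic domains $Y_i\subset Y\times_XZ_i$, such that:
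\begin{enumerate}[(a)]
\item each $\F_{Y_i}\oslash S_i$ is $Z_i$-flat in dimensions $\geq n$;
\item each $S_i$ maps into $E$;
\item the images of the $Y_i$ cover $Y\setminus f^{-1}(E^\sharp)$.
\end{enumerate}
\end{defi}

\begin{prop}\label{induction}
Let $d\geq n-1$. Every datum in which the support of $\F$ has relative
dimension $\leq d$ has a solution of height $d+1-n$.
\end{prop}

\subsection{Proof of Proposition \ref{induction}}
We use induction on $d$. If $d=n-1$, the support of $\F\oslash D$ has relative
dimension $<n$, so $(X,D)$ and $Y$ form a solution of height $0$. From now on
we assume that $d\geq n$ and that the proposition holds for $d-1$. We put
$h=d+1-n\geq1$.

\subsubsection{Localisation}\label{local}
Consider finitely many quasi-\'etale morphisms $X_\alpha\to X$ with compact
$\Gamma$-strict sources, and compact $\Gamma$-strict domains
$Y_\alpha\subset Y\times_XX_\alpha$ whose images cover $Y$. By \ref{Qbase},
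pulling back $\F$, $D$ and $E$ gives a datum on each $Y_\alpha\to X_\alpha$.
It is enough to solve these data. Indeed, as $h\geq1$, the morphism
$X_\alpha\to X$ can be absorbed in the first step of each tower. The union of
the solutions then satisfies (a) and (b) for the original datum, and it
satisfies (c) by Lemma \ref{sharp}\,(1).

\subsubsection{Reduction to a quasi-smooth morphism}
Let $\Sigma\subset Y$ be the closed subspace defined by the annihilator of
$\F$. By \ref{local} we may assume that $X$ and $Y$ are affinoid. By
\ref{local} again and Lemma \ref{proj}, we may also assume that there is an
$X$-morphism $\pi\colon Y\to T$ which is finite on $\Sigma$, where $T$ is
$\Gamma$-strict, affinoid, and quasi-smooth of pure relative dimension $d$ over
$X$. The sheaf $\G=\pi_*\F$ is coherent, and $(T\to X,\G,D,E)$ is a datum by
\ref{Qfinite}.

Suppose that $(Z_i,S_i,T_i)_i$ solves this datum, and put $Y_i=Y\times_TT_i$.
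The direct image of $\F_{Y_i}\oslash S_i$ on $T_i$ is $\G_{T_i}\oslash S_i$,
since finite direct images commute with base change and with the removal of
torsion. So $(Z_i,S_i,Y_i)_i$ satisfies (a), by \ref{Qfinite}. Condition (b) is
unchanged. Condition (c) holds because $y\in Y$ lifts to $Y_i$ as soon as
$\pi(y)$ lifts to $T_i$.

We may therefore assume that $f$ itself is a quasi-smooth morphism of affinoid
spaces, of pure relative dimension $d$.

\subsubsection{The centre}\label{centre}
Write $\F$ as the cokernel of a matrix $\OO_Y^p\to\OO_Y^q$, and let $\I_j$ be
the ideal of its minors of size $j$, for $1\leq j\leq q$. By Theorem
\ref{coeff} and \ref{local}, we may assume that $f$ is surjective and that each
$\I_j$ has an ideal of coefficients $\J_j$ on $X$. Let $\I_D$ be the ideal of
$D$, and let $C\subset X$ be the closed subspace defined by
\[
\I_D\cdot\prod_{j=1}^q\bigl(\J_j+\mathrm{Ann}\,\J_j\bigr).
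\]
Let $g\colon Z\to X$ be the blow-up along $C$, and $S$ its exceptional divisor.
Then $(Z,S)\to(X,D)$ is a step.

We claim that $C\subset E$. Consider a point of $X\setminus E$. The fibre of
$f$ at this point has dimension $d\geq n$, whereas the fibre of $\ql\F X$ has
dimension $<n$. So there is an $L$-point $y$ above it at which $\F$ is flat;
let $x$ be the $L$-point $f(y)$. By \ref{flatcrit} and Lemma
\ref{minors}\,(1), the completed stalk of each $\J_j$ at $x$ is $0$ or $\hO_x$.
In both cases $\J_j+\mathrm{Ann}\,\J_j$ is the unit ideal at $x$. Since
$D\subset E$, the claim follows.

\subsubsection{Generic freeness after blowing up}\label{free}
Put $Y'=Y\times_XZ$ and $\F'=\F_{Y'}\oslash S$. We show that $\F'$ is free
generically on the fibres of $Y'\to Z$.

Let $y$ be an $L$-point of $Y'$ with image $z$. Put $R=\hO_z$, and let $s\in R$
be an equation of $S$; it is not a zero divisor. Ideals of coefficients are
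preserved by base change, so $\fc_j:=\J_jR$ equals $\fc_y(\I_j\OO_{Y'})$. Put
$\fc'_j=(\mathrm{Ann}\,\J_j)R$. The ideal $\fc_j+\fc'_j$ is a factor of the
invertible ideal $sR$, so it is generated by a divisor $a$ of $s$. As $R$ is
local, one of $\fc_j$ and $\fc'_j$ equals $aR$. As $\fc_j\fc'_j=0$, the other
one is zero. Thus each $\fc_j$ is zero or generated by a divisor of $s$. We
conclude by Lemma \ref{minors}\,(2) and \ref{generic}.

\subsubsection{Lowering the dimension of the support}\label{lower}
We claim that $Y'$ is a finite union of $\Gamma$-strict affinoid domains $V$,
each carrying a morphism
\[
u\colon\OO_V^r\to\F'_V
\]
which is bijective generically on the fibres (the integer $r$ depends on $V$).

Let $W$ be a $\Gamma$-strict affinoid domain of $Y'$, let $y\in W$, and let
$\Omega$ be the connected component of $y$ in its fibre of $W\to Z$. By
\ref{free}, $\F'$ is free at some point of $\Omega$. Choose sections of $\F'$
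over $W$ which form a basis at that point. They define a morphism
$u\colon\OO_W^r\to\F'_W$. The locus where $u$ is not bijective is Zariski
closed and does not contain the irreducible space $\Omega$. So it has relative
dimension $<d$ at $y$, and hence on a $\Gamma$-strict affinoid neighbourhood
$V$ of $y$ in $W$, by \ref{dimension}. The claim follows by compactness.

Fix one such $V$, and let $\mathscr P$ be the cokernel of $u$. Its support has
relative dimension $\leq d-1$ over $Z$. By \ref{flatcrit}, \ref{generic} and
Lemma \ref{peel} with $s=1$, we have $\ql{\mathscr P}Z=\ql{\F'_V}Z$. Put
$E'=g^{-1}(E)$; it contains $S$ by \ref{centre}. Above $Z\setminus E'$ the
sheaf $\F'$ is the pull-back of $\F$, so it is flat in dimensions $\geq n$
there, by \ref{Qbase}. Hence $(V\to Z,\mathscr P,S,E')$ is a datum.

\subsubsection{Conclusion}
By the induction hypothesis, this datum has a solution $(Z_i,S_i,V_i)_i$ of
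height $h-1$. Each $(Z_i,S_i)\to(Z,S)\to(X,D)$ is a tower of height $h$, and
$V_i$ is a compact $\Gamma$-strict domain of $Y\times_XZ_i$. We check that the
union of these families, as $V$ runs through the cover of \ref{lower}, solves
the original datum.

(a) The morphism $u_{V_i}$ is still bijective generically on the fibres, and
its cokernel is $\mathscr P_{V_i}$. Apply Lemma \ref{peel} at every $L$-point
of $V_i$, with $s$ an equation of $S_i$. It shows that $\F'_{V_i}\oslash S_i$
and $\mathscr P_{V_i}\oslash S_i$ have the same non-flat locus over $Z_i$. The
first sheaf is $\F_{V_i}\oslash S_i$ by \ref{oslash}, and the second is
$Z_i$-flat in dimensions $\geq n$.

(b) The divisor $S_i$ maps into $E'$, hence into $E$.

(c) Let $y$ be a point of $Y$ with $f(y)\notin E^\sharp$. By Lemma
\ref{sharp}\,(2), $f(y)$ lifts to a point $z$ of $Z$, and
$z\notin(E')^\sharp$ by Lemma \ref{sharp}\,(1). Choose a point of $Y'$ above
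$y$ and $z$. It lies in one of the domains $V$, and therefore lifts to one of
the corresponding $V_i$. \qed

\subsection{Proof of Theorem \ref{main}}
Apply Proposition \ref{induction} with $D=\emptyset$ and $E=f(\mathsf Q)$,
which is closed because $\mathsf Q$ is compact. Assertion (1) is (a), and (3)
follows from (b). Assertion (4) follows from (c), since $E^\sharp\subset E$.

Above $Z_i\setminus S_i$, the sheaf $\F_{Y_i}$ equals $\F_{Y_i}\oslash S_i$, so
it is flat in dimensions $\geq n$ there. As $Z_i\setminus S_i\to X$ is
quasi-\'etale, \ref{Qbase} gives (2).

Finally, a point $y$ as in (5) satisfies $f(y)\notin E^\sharp$, so it lifts to
some $Y_i$ by (c). Since $y\in\mathsf Q$, this lift lies above $S_i$ by (2).
This proves (5). \qed

\end{document}
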